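\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\del{\partial}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\Mbar{\overline{M}}
\def\Mfr{M_{g,r}^{1^r}}
\def\Soc{\mathrm{Soc}}
\def\Curves{\mathcal{C}urv}

\begin{document}

\title[The homology of the PROP of Sullivan Chord diagrams]
{The homology of the PROP of Sullivan Chord diagrams and its action on Hochschild co-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann constructed a CW complex of Sullivan Chord diagrams whose cellular chains form a dg--PROP acting on the Hochschild co--chains of a Frobenius algebra. We prove that its component of genus $g$ with $n$ inputs and $m$ outputs has no reduced homology below degree $\lfloor (4g+1)/3\rfloor+m-1$, for every $n$.

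On the Hochschild cohomology of a Frobenius algebra over a field, all classes of positive degree less than $2g+m-2$ act trivially. For $m=1$ this bound is optimal up to an additive constant of two. In the opposite direction, we show that in every positive genus there are homology classes of moduli space, of positive degree, which survive in the PROP.
\end{abstract}

\maketitle

\section*{Introduction}

The main results of \cite{K1} concern two families of spaces. One is the moduli space $\Mfr$ of curves of genus $g$ with $r$ marked points and a non--zero tangent vector at each of them. The other is a CW complex $\overline{\mathcal{A}rc}^{\,i\leftrightarrow o}_1$ of Sullivan Chord diagrams. The cellular chains of the latter form a dg--PROP which acts on the Hochschild co--chains of a Frobenius algebra \cite{K1,K2,TZ,WW}. We write $X_g(n,m)$ for its component of genus $g$ with $n\geq1$ ``in'' and $m\geq 1$ ``out'' boundaries. It is a model for the harmonic compactification of moduli space \cite{EK}, so there is a comparison map
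$$\mu:\Mfr\to X_g(n,m),\qquad r=n+m,$$
defined up to homotopy. By a theorem of Wahl \cite{W2}, the homology of the spaces $X_g(n,m)$ accounts for all formal operations on the Hochschild homology of symmetric Frobenius algebras.

These constructions leave open which operations are non--zero. Wahl and Westerland \cite{WW} showed that $\mu$ kills the stable classes, which occupy the degrees up to about $2g/3$. Wahl \cite{W2} found families of non--trivial higher operations. The closest earlier work is that of Boes and Egas Santander \cite{BE}, who treat $n=1$. They prove that $X_g(1,m)$ is $(m-2)$--connected for $m\geq2$ and that genus stabilization is $(g+m-2)$--connected for $m>2$. They ask for the genus--stable homology and for versions of their theorems for arbitrary $n$, and they expect $\mu$ to be non--trivial in homology. The study is continued in the thesis \cite{Bo}.

We prove the following:

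\begin{introthm}\label{thmA}
For all $g\geq0$ and $n,m\geq1$,
$$\widetilde H_k(X_g(n,m);\Z)=0\qquad\text{for}\qquad k<\Big\lfloor\frac{4g+1}{3}\Big\rfloor+m-1 .$$
The same holds for surfaces with any number of punctures.
\end{introthm}

On the level of homology this extends both theorems of \cite{BE} to all $n$. It also raises the slope in the genus from $1$ to $4/3$, and gives vanishing in place of stability.

\begin{introcor}
For every $n$ the stable homology of $X_g(n,m)$ is that of a point, whether one stabilizes in $g$ or in $m$. The map $\mu_*$ is zero in all positive degrees in the range of Theorem \ref{thmA}.
\end{introcor}

We claim no novelty for the stable statement when $n=1$; cf.\ \cite{BE,Bo}. For the operations themselves we obtain the optimal slope.

\begin{introthm}\label{thmB}
Let $A$ be a finite dimensional dg symmetric Frobenius algebra over a field $\Bbbk$. Every class in $H_k(X_g(n,m);\Bbbk)$ with
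$$0<k<2g+m-2$$
acts as zero on the Hochschild homology and cohomology of $A$. For $m=1$ and all $g,n$ there is a class of degree $2g+1$ which acts non--trivially for some $A$.
\end{introthm}

The classes showing sharpness are a variant of those in \cite{W2}. For commutative algebras, the mechanism behind the vanishing is the one in Tamanoi's theorem on higher genus string operations \cite{T}.

Lastly, we confirm the expectation of \cite{BE} about $\mu$ in every positive genus.

\begin{introthm}\label{thmC}
Let $g\geq1$, $r=n+m$ and $d=3g-3+r$. The image of $\mu^*$ in $H^*(\Mfr;\Q)$ contains the pull--back of the image of $H^*_c(M_{g,r};\Q)\to H^*(M_{g,r};\Q)$, and the rank of $\mu_*$ in degree $d$ is at least $h^{d,0}(\Mbar_{g,r})$.

For each $g\geq1$ there are infinitely many $r$ such that $\mu_*$ is non--zero in degree $d$ for all decompositions $r=n+m$.
\end{introthm}

For instance, the cusp form of weight $12$ gives a non--zero class in $H_{11}(X_1(1,10);\Q)$, while Theorem \ref{thmA} gives vanishing below degree $10$.

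Two natural statements remain unproved. The first is Theorem \ref{thmA} in the range $k<2g+m-2$ of Theorem \ref{thmB}. Since $H_{2g+1}(X_g(n,1))\neq0$, no slope greater than $2$ is possible. Remark \ref{conj} reduces this statement to an explicit complex of permutations. Secondly, the classes of Theorem \ref{thmC} are non--zero as formal operations, but we do not know whether they act non--trivially for an algebra over a field.

The proof of Theorem \ref{thmA} takes place entirely in the quotient of the arc complex by the mapping class group. The description of orbits of non--separating arcs by permutations goes back to Harer \cite{H1}, as does the technique of filtering by ``bad'' arcs; see also \cite{W1}. We also use the disordered arcs of Harr, Vistrup and Wahl \cite{HVW}. The new step is to exhibit the complex of permutations as a retract of a larger complex, in which a disordered family of auxiliary arcs has been added. The larger complex is filtered by direct sums of finite simplicial complexes which resemble matroids.

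The paper is organized as follows: In \S1 we set up the complexes of arcs. In \S2 we treat non--separating arcs, and in \S3 we deduce Theorem \ref{thmA}. The action on Hochschild chains is the subject of \S4. The relation to moduli space is contained in \S5.

\section*{Conventions}
Surfaces are connected and oriented, and are compact except for punctures. Punctures are allowed in \S\S1--3 only. Homology is integral unless coefficients are specified. The words ``in'' and ``out'' are used as in \cite{K1}; they are interchanged in \cite{BE,W2,WW}, where the action on chains is considered. We set
$$D(g)=\Big\lfloor\frac{2g+1}{3}\Big\rfloor,\qquad\text{so that}\qquad 2g-D(g)=\Big\lfloor\frac{4g+1}{3}\Big\rfloor .$$

\section{Arcs on surfaces with windows}

\subsection{The CW complex}\label{cw}
Let $F$ have genus $g$, with $n$ ``in'' and $m$ ``out'' boundaries and one marked point on each boundary. Consider systems of disjoint, pairwise non--isotopic arcs, each running from an ``in'' to an ``out'' boundary, such that every ``in'' boundary is hit. Under isotopy the endpoints may move, but they must avoid the marked points.

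To an isotopy class of systems with $j_i$ arcs at the $i$--th ``in'' boundary one assigns the cell $\prod_i\Delta^{j_i-1}$. Its faces are given by deleting arcs. These cells form a complex $\widetilde X$, and $X_g(n,m)$ is the quotient of $\widetilde X$ by the pure mapping class group \cite[\S5]{K1}. A cell with $j$ arcs has dimension $j-n$.

\subsection{Windows}
We will cut along arcs, so we need a larger class of surfaces.

\begin{df}
A \emph{windowed surface} is a surface $F$ with finitely many disjoint closed intervals in $\del F$, the \emph{windows}. Each window is labelled ``in'' or ``out'', and both labels occur. If $F$ has genus $g$ and exactly $r$ of its boundary components contain windows, we set
$$\b(F)=2g+r-1 .$$

A \emph{family} is a finite, possibly empty, set of disjoint embedded arcs, each joining the interior of an ``in'' window to the interior of an ``out'' window. Parallel arcs are allowed. A \emph{diagram} is a family up to orientation preserving homeomorphisms which map each window, boundary component and puncture to itself.
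\end{df}

A homeomorphism which preserves a family preserves each of its arcs, since it preserves the order of the endpoints along the windows.

\begin{df}
$C_j(F)$ is the free Abelian group on the diagrams with $j\geq0$ arcs. Each generator is oriented by an ordering of its arcs, up to even permutations. The differential is the alternating sum of the deletions of single arcs. We let $N(F)\subset C(F)$ be the subcomplex spanned by the \emph{non--separating} diagrams, viz.\ those with connected complement.
\end{df}

Notice that these complexes are graded by the number of arcs, and that they include the empty diagram.

\subsection{Cutting}
Cutting $F$ along a family $\s$ of $p$ arcs gives a possibly disconnected surface $F_\s$. Its components $R_1,\dots,R_t$ are the \emph{regions} of $\s$. Each region is a windowed surface whose windows are pieces of the windows of $F$. Diagrams on $F$ with a distinguished subfamily of class $\s$ correspond bijectively to $t$--tuples of diagrams on the regions.

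The number $\b(F)$ equals $1-\chi$ of the surface obtained by filling in the punctures and the boundary components without windows. Cutting along an arc raises $\chi$ by one. Hence
\begin{equation}\label{euler}
\sum_i\b(R_i)=\b(F)-p+t-1 .
\end{equation}
Also $\sum_i g(R_i)\leq g(F)$.

\subsection{Patterns}\label{patterns}
A \emph{pattern} on $F$ consists of finitely many points in the windows, matched in pairs from ``in'' to ``out'', up to sliding the points without changing their order. We call the pairs arcs. Every family has a pattern.

Given a pattern $\s$ with $p$ arcs, take collars of the boundary components with windows and attach one oriented band for each arc. The boundary components of the resulting surface, other than those of $F$, are the \emph{cycles} of $\s$. If there are $c$ cycles, we define the integer $\g(\s)$ by
\begin{equation}\label{gamma}
2\g(\s)=\b(F)-p-c+1 .
\end{equation}

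A non--separating diagram with pattern $\s$ is obtained by gluing one connected surface to all the cycles. This surface carries the remaining boundary components and the punctures, and by \eqref{euler} its genus is $\g(\s)$. By the classification of surfaces, \emph{non--separating diagrams are therefore the same as patterns with $\g\geq0$.}

Suppose that we add one arc to a pattern. If its ends lie on different cycles, these two cycles merge and $\g$ is unchanged. If its ends lie on the same cycle, this cycle splits in two and $\g$ drops by one.

\section{The complex of non--separating arcs}

\subsection{A finite complex}
Let $\s\cup V$ be a pattern, where $V$ is a set of arcs disjoint from $\s$. For $h\geq0$ the subsets $S\subset V$ with
$$\g(\s)-\g(\s\cup S)\leq h$$
form a simplicial complex. Let $K_h(\s,V)$ be its augmented chain complex, graded by $|S|$.

Let $G(\s,V)$ be the graph whose vertices are the cycles of $\s$ and whose edges are the elements of $V$. Its \emph{rank} is the number of edges in a spanning forest.

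\begin{lem}\label{finite}
Let $V\neq\emptyset$ and let $\rho$ be the rank of $G(\s,V)$.
\begin{itemize}
\item[i)] If $|V|-\rho\leq h$, then $K_h(\s,V)$ is acyclic.
\item[ii)] In all cases $H_q(K_h(\s,V))=0$ for $q<h+\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Adding the arcs of a spanning forest to $\s$ does not change $\g$, and each further arc lowers it by at most one. In case i) the simplicial complex is thus the full simplex on the non--empty set $V$.

For ii) we induct on $|V|$. By i) we may assume that $|V|-\rho>h\geq0$. Then there is an edge $v$ whose removal does not lower the rank. If $V=\{v\}$, then $\rho=h=0$ and there is nothing to prove.

Otherwise $V'=V\setminus\{v\}$ is non--empty. The sets not containing $v$ span the subcomplex $K_h(\s,V')$, whose graph has rank $\rho$. For the quotient by this subcomplex there are two cases.

If $v$ is not a loop of the graph, the quotient is $K_h(\s\cup v,V')$ shifted up by one. Its graph is obtained by contracting $v$, and has rank $\rho-1$.

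If $v$ is a loop, the quotient is zero for $h=0$, and it is $K_{h-1}(\s\cup v,V')$ shifted up by one for $h>0$. Its graph is obtained from $G(\s,V')$ by splitting a vertex in two, and has rank at least $\rho$.

By induction neither the subcomplex nor the quotient has homology below degree $h+\rho$.
\end{proof}

\subsection{Two windows}
Suppose that $F$ has exactly two windows. Then $\b=\b(F)$ is $2g$ or $2g+1$, according to whether they lie on one or on two boundary components.

We orient the ``in'' window along $\del F$ and the ``out'' window against it, so that parallel arcs have the same order at both ends. A pattern is then a permutation. We order its arcs along the ``in'' window.

\begin{lem}\label{pair}
Suppose that two arcs of a pattern are neighbors at both ends and have opposite orders at the two ends. Then deleting both of them does not change the number of cycles, and hence raises $\g$ by one.
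\end{lem}

\begin{proof}
Call the arcs $a,b$, with $a$ first on the ``in'' window. A cycle which arrives at $a$ along that window follows $a$, crosses the ``out'' segment between the two arcs, returns along $b$, and continues along the ``in'' window beyond $b$. Likewise, a cycle which arrives at the pair along the ``out'' window uses the ``in'' segment between the arcs, and then continues along the ``out'' window. This accounts for all four sides of the arcs and for both segments between them. So the cycles correspond to those of the pattern without $a$ and $b$.
\end{proof}

\begin{prop}\label{two}
If $F$ has two windows, then $H_j(N(F))=0$ for $j<\b-\lfloor\b/3\rfloor$, and in particular for $j<\b-D(g)$.
\end{prop}

\begin{proof}
Let $Y$ be spanned by pairs consisting of a non--separating diagram and an integer $q\geq0$, such that the first $q$ arcs at the ``in'' window reach the ``out'' window in reversed order. We call these $q$ arcs \emph{auxiliary} and the others \emph{ordinary}. The differential deletes arcs as before, and lowers $q$ when it deletes an auxiliary arc.

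Setting $q=0$ and forgetting $q$ give chain maps
$$N(F)\to Y\to N(F)$$
whose composite is the identity. It therefore suffices to prove the vanishing for $Y$.

Filter $Y$ by the number of ordinary arcs. The associated graded is a direct sum of complexes $Y_\s$, one for each non--separating pattern $\s$ of ordinary arcs. In $Y_\s$ only auxiliary arcs are deleted. Fix $\s$, say with $p$ arcs and $c$ cycles, and write $\g=\g(\s)$.

The ends of $\s$ cut the ``out'' window into $p+1$ pieces. A generator of $Y_\s$ is determined by the numbers $n_0,\dots,n_p$ of auxiliary arcs which end on these pieces. Let $V=\{v_0,\dots,v_p\}$ be the set of auxiliary arcs of the pattern with all $n_i=1$; here we do not require $\g(\s\cup V)\geq0$. In general write
$$n_i=2a_i+\epsilon_i,\quad \epsilon_i\in\{0,1\},\qquad |a|=\sum_i a_i,\qquad S=\{v_i:\epsilon_i=1\}.$$
By Lemma \ref{pair}, the tuple $(n_i)$ defines a non--separating diagram if and only if $\g(\s\cup S)\geq|a|$.

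The $n_i$ arcs which end on the $i$--th piece are consecutive, and deleting any one of them gives the same diagram. Their contribution to the differential is thus zero if $n_i$ is even. If $n_i$ is odd, it is the deletion of $v_i$ from $S$, with the simplicial sign. In particular the differential preserves $a=(a_i)$, and
\begin{equation}\label{split}
Y_\s\cong\bigoplus_{a:\,|a|\leq\g}K_{\g-|a|}(\s,V)\quad\text{shifted up by }p+2|a| .
\end{equation}

All the $v_i$ start on the cycle through the initial point of the ``in'' window. Every other cycle contains a piece of the ``out'' window. Hence $G(\s,V)$ is connected and has rank $c-1$.

Consider a summand of \eqref{split} with non--zero homology and put $h=\g-|a|$. By Lemma \ref{finite} ii) and \eqref{gamma}, its homology lies in total degrees at least
$$p+2(\g-h)+h+c-1=\b-h .$$
By Lemma \ref{finite} i) we have $h<(p+1)-(c-1)$, that is $h\leq p+1-c$. Since also $h\leq\g$,
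$$3h\leq 2\g+p+1-c=\b+2-2c\leq\b .$$
Thus no $Y_\s$ has homology below degree $\b-\lfloor\b/3\rfloor$, and neither does $Y$.
\end{proof}

\subsection{Any number of windows}

\begin{prop}\label{nonsep}
For every windowed surface $F$ of genus $g$,
$$H_j(N(F))=0\qquad\text{for}\qquad j<\b(F)-D(g).$$
\end{prop}

\begin{proof}
We induct on $\b=\b(F)$ and, for fixed $\b$, on the number of windows. By Proposition \ref{two} we may assume that there are at least three windows. Choose a window $w$ whose label occurs at least twice, and let $F'$ be $F$ with $w$ erased. Then $N(F')$ is a subcomplex of $N(F)$.

Filter the quotient by the number $p\geq1$ of arcs with an end on $w$. The associated graded is the sum, over the non--separating diagrams $\s$ formed by these arcs, of the complexes $N(F'_\s)$ shifted up by $p$. Here $F'_\s$ is $F_\s$ with the pieces of $w$ erased; both labels still occur on it.

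A boundary component of $F_\s$ which contains a piece of $w$ runs along an arc of $\s$. It therefore also contains a piece of the window at the other end of that arc, and this piece is not erased. So $\b(F'_\s)=\b(F_\s)=\b-p$. The genus of $F'_\s$ is at most $g$, and induction gives
\begin{equation}\label{rel}
H_j(N(F),N(F'))=0\qquad\text{for}\qquad j<\b-D(g).
\end{equation}

If the boundary component of $w$ contains another window, then $\b(F')=\b$. The claim follows from \eqref{rel} and the inductive hypothesis for $F'$.

Suppose instead that $w$ is the only window on its boundary component. Fix an endpoint of a window with the opposite label. To a pattern $\s$ on $F'$ add an arc $v$ which joins $w$ to that window, closer to the chosen endpoint than all arcs of $\s$. This arc joins two different cycles, so it does not change $\g$. Ordering $v$ first, we obtain a map $N_j(F')\to N_{j+1}(F)$, $\s\mapsto v\s$, with
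$$\del(v\s)=\s-v\,\del\s .$$
The inclusion of $N(F')$ is therefore null--homotopic. Hence $H_j(N(F))$ injects into $H_j(N(F),N(F'))$, and \eqref{rel} finishes the proof.
\end{proof}

\section{The homology of the CW complex}

\subsection{Separating arcs}

\begin{prop}\label{all}
For every windowed surface $F$ of genus $g$,
$$H_j(C(F))=0\qquad\text{for}\qquad j<\b(F)-D(g).$$
\end{prop}

\begin{proof}
Call an arc of a diagram \emph{dividing} if the regions on its two sides are different. Deleting a dividing arc merges two regions and lowers the number of dividing arcs. Deleting any other arc merges no regions and does not change the set of dividing arcs. We filter $C(F)$ by the number of dividing arcs.

Let $\s$ be the subfamily of dividing arcs of a diagram. Then all arcs of $\s$ are dividing for $\s$ itself, and the remaining arcs form non--separating diagrams on the regions $R_1,\dots,R_t$ of $\s$. Conversely, any such data define a diagram whose dividing arcs are those of $\s$. The associated graded is thus a direct sum of complexes
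$$N(R_1)\otimes\dots\otimes N(R_t)\quad\text{shifted up by }p=|\s| .$$

Let $g_i$ be the genus of $R_i$. By Proposition \ref{nonsep}, the K\"unneth theorem and \eqref{euler}, such a complex has no homology below degree
$$p+\sum_i\big(\b(R_i)-D(g_i)\big)=\b(F)-\Big(\sum_iD(g_i)-t+1\Big).$$
The last bracket is an integer which is at most
$$\frac{2g+t}{3}-t+1\leq\frac{2g+1}{3}.$$
So it is at most $D(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Let $F$ be as in \S\ref{cw}. On each boundary component, take the complement of a small open interval around the marked point as a window.

The diagrams which hit every ``in'' boundary form an $n$--fold simplicial set. Its face maps delete an arc, and its degeneracies replace an arc by two parallel copies. The non--degenerate simplices are the diagrams without parallel arcs, and the realization is $X_g(n,m)$.

Let $\overline C$ be the quotient of $C(F)$ by the diagrams which miss some ``in'' boundary. Up to the signs of the generators, this is the unnormalized chain complex of the simplicial set, shifted up by $n$. So
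$$H_k(X_g(n,m))\cong H_{k+n}(\overline C).$$

For $I\subset\{1,\dots,n\}$ let $C^I\subset C(F)$ be spanned by the diagrams whose arcs only use the ``in'' boundaries in $I$. The inclusions, taken with the usual signs, give a sequence
$$0\to C^{\emptyset}\to\bigoplus_{|I|=1}C^I\to\dots\to\bigoplus_{|I|=n-1}C^I\to C(F)\to\overline C\to0 .$$
This sequence is exact, as one checks one diagram at a time. A diagram which hits all ``in'' boundaries occurs only in the last two terms. Any other diagram contributes the augmented chain complex of the simplex on the ``in'' boundaries which it misses. Hence $\overline C$ is quasi--isomorphic to the total complex $T$ of the $C^I$, in which $C^I$ is shifted up by $n-|I|$.

For $I\neq\emptyset$ we have $C^I=C(F^I)$, where $F^I$ is $F$ with the other ``in'' windows erased. Here $\b(F^I)=2g+m+|I|-1$. These terms form a subcomplex $T'\subset T$. By Proposition \ref{all},
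$$H_j(T')=0\qquad\text{for}\qquad j<2g+m+n-1-D(g).$$
The quotient $T/T'$ is the shift of $C^\emptyset$, which is a copy of $\Z$ in degree $n$.

Therefore, for $k<2g-D(g)+m-1$, the group $H_k(X_g(n,m))$ vanishes if $k>0$ and injects into $\Z$ if $k=0$. \qed

\begin{rmk}\label{conj}
Suppose that $H_j(N(F))=0$ for $j<\b(F)-1$ whenever $F$ has two windows. Then the proofs of Propositions \ref{nonsep} and \ref{all} go through with $D(g)$ replaced by the constant $1$. This would give Theorem \ref{thmA} for $k<2g+m-2$. We expect this hypothesis to hold. Proposition \ref{two} proves it for $g\leq2$.
\end{rmk}

\section{The action on the Hochschild complex}

\subsection{Review of the action}\label{action}
Let $A$ be a finite dimensional $\Z$--graded dg algebra with a non--degenerate, graded symmetric trace $\int:A\to\Bbbk$ which vanishes on boundaries. The degree of $\int$ only affects signs and degree shifts. Let $e_i$ and $e^i$ be dual homogeneous bases, and let $CH(A)$ be the normalized Hochschild chain complex.

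A cell $\a$ of $X_g(n,m)$ acts by a map
$$\a_A:CH(A)^{\otimes m}\to CH(A)^{\otimes n},$$
whose dual is the action on co--chains \cite{K2,TZ,WW}. It is the following signed sum.

Place an input $a_0[a_1|\dots|a_p]$ on each ``out'' boundary. The letter $a_0$ enters the region which contains the marked point. One sums over all ways of distributing $a_1,\dots,a_p$, in order, among the arcs at this boundary. These letters travel unchanged along their arcs. Each region acts by its amplitude in the open topological field theory of $A$. It has one output for each of its segments on the ``in'' boundaries, so it has at least one output. The result is read off along the ``in'' boundaries.

The amplitudes have the following normal form \cite{LP}. Set
$$\tau(a)=\sum_i\pm e_i\,a\,e^i,\qquad \eta=\sum_i\pm e_i\,\tau(e^i).$$
Turn the outputs of a region into inputs by means of the pairing. Suppose that the region has genus $\g$ and $c$ boundary circles, and that the products of the inputs along these circles are $w_1,\dots,w_c$. Then its amplitude is
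\begin{equation}\label{amp}
\pm\int w_1\,\tau(w_2)\cdots\tau(w_c)\,\eta^{\g}.
\end{equation}

\subsection{Vanishing amplitudes}

\begin{lem}\label{block}
Suppose that the underlying algebra of $A$ is indecomposable and not simple. Then every region of negative Euler characteristic has amplitude zero.
\end{lem}

\begin{proof}
Let $J$ be the radical and let $\Soc=J^\perp$. This is an ideal which annihilates $J$ on both sides.

We first recall why $\Soc\subset J$. If not, the image of $\Soc$ in $A/J$ contains a non--zero central idempotent, which lifts to an idempotent $e\in\Soc$. For any $a$ we have $ea-ae\in J$. Multiplying by $e$ on either side gives $ea=eae=ae$. So $e$ is central, whence $e=1$ and $J=0$. This contradicts the assumptions.

Up to signs, $\int\tau(a)b$ is the supertrace of $x\mapsto bxa$. This map is nilpotent if $a$ or $b$ lies in $J$. Hence
$$\tau(J)=0,\qquad\tau(A)\subset\Soc\subset J,$$
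and so $\tau(a)\tau(b)=0$ for all $a,b$.

Now choose the basis $e_i$ so that it contains a basis of $J$. If $e_i\in J$, then $e_i\tau(e^i)\in J\cdot\Soc=0$. If $e_i\notin J$, then $e^i\in J^\perp\subset J$, so $\tau(e^i)=0$. Thus $\eta=0$.

It follows that \eqref{amp} vanishes if $c\geq3$ or $\g\geq1$. These are the cases of negative Euler characteristic.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
We may assume that $\Bbbk$ is algebraically closed. Central idempotents of $A$ have degree zero and are cycles. So $A$ is a product of dg Frobenius algebras $A_i$ whose underlying algebras are indecomposable. The projections $p_i$ induce a quasi--isomorphism $CH(A)\to\bigoplus_iCH(A_i)$.

The amplitude of a region with $\ell$ outputs takes values in $\bigoplus_iA_i^{\otimes\ell}$, and it is compatible with the $p_i$. Two regions adjacent to the same arc have outputs on the same ``in'' boundary. Since $F$ is connected,
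$$(p_{i_1}\otimes\dots\otimes p_{i_n})\circ\a_A=
\begin{cases}\a_{A_i}\circ p_i^{\otimes m}&\text{if }i_1=\dots=i_n=i,\\ 0&\text{otherwise.}\end{cases}$$
We may therefore assume that $A$ is indecomposable.

Suppose that $A$ is simple. Then $A=\mathrm{End}(W)$ for a finite dimensional complex $W$, and $\int$ is a multiple of the supertrace, so it has degree zero. The Hochschild homology is zero if $W$ is acyclic. Otherwise it is $\Bbbk$ in degree zero, by Morita invariance. In both cases an operation of degree $k>0$ vanishes.

Suppose that $A$ is not simple. A cell of dimension $k$ has $k+n$ arcs. The Euler characteristics of its regions thus add up to
$$\chi(F)+k+n=k-(2g+m-2).$$
If $k<2g+m-2$, some region has negative Euler characteristic. By Lemma \ref{block} the cell then acts as zero, already on the chain level.

This proves the vanishing on Hochschild homology, and by duality on cohomology. The last assertion of the theorem is the following example. \qed

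\begin{ex}\label{sharp}
(Cf.\ \cite[\S4]{W2}.) Let $n=m=1$, and take the pattern of $2g+2$ arcs whose order is reversed at the ``out'' boundary. By the proof of Lemma \ref{pair} it has two cycles, each passing through one of the two marked points. Gluing a disc to each cycle gives a cell $\a$ of $X_g(1,1)$ of dimension $2g+1$. All of its $2g+2$ faces equal the non--separating diagram with $2g+1$ reversed arcs. So $\a$ is an integral cycle.

Let $A=\mathbb F_2[x]/(x^2)$ with $\int x=1$ and $\int1=0$. The differential of $CH(A)$ is zero. Apply $\a$ to $x\in CH_0(A)$. The disc which receives the input produces $x\otimes\dots\otimes x$. The other disc produces the sum of the tensors $x\otimes\dots\otimes1\otimes\dots\otimes x$. In the normalized complex only the term with $1$ at the marked point of the ``in'' boundary survives. Hence
$$\a_A(x)=1[x|\dots|x]\neq0\quad\text{in }HH_{2g+1}(A).$$

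For general $n$, precompose the dual operation with the $n$--fold cup product. The result is non--zero, as one sees by inserting the unit into all but one of the arguments.
\end{ex}

\section{Relation to moduli space}

Throughout this section $g\geq1$ and $r=n+m$. Let $\G$ be the mapping class group of $F$ relative to its boundary, so that $\Mfr\simeq B\G$. Let $\Z^r\subset\G$ be generated by the boundary twists, and put $\G'=\G/\Z^r$. Then $H^*(\G';\Q)=H^*(M_{g,r};\Q)$.

The map $\mu$ sends an admissible fat graph to its Sullivan diagram \cite{EK,WW}. Applied to marked graphs, the same recipe gives a $\G$--equivariant map $E\G\to\widetilde X$ covering $\mu$. This is the only property of $\mu$ which we use.

\subsection{Extending compactly supported classes}
Call a simple closed curve \emph{essential} if it bounds neither a disc nor a collar of a boundary component. Let $\Curves$ be the complex of essential curves.

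We use the following theorem of Harvey and Harer \cite{Hv,H2}. Teichm\"uller space has a bordification $W$ on which $\G'$ acts properly and cocompactly, and $\del W$ is related to $\Curves$ by equivariant maps which are homotopy equivalences. Since $H^*_c(M_{g,r};\Q)=H^*_{\G'}(W,\del W;\Q)$, it follows that the composite
\begin{equation}\label{int}
H^*_c(M_{g,r};\Q)\to H^*(\G';\Q)\to H^*_{\G'}(\Curves;\Q)
\end{equation}
is zero.

\begin{lem}\label{regions}
Let $R$ be a region of a cell of $\widetilde X$, none of whose boundary curves is essential. Then $R$ is a disc or a boundary parallel annulus.
\end{lem}

\begin{proof}
Push the boundary curves slightly into $R$. Each of them has a part of $\del F$ on the side away from $R$, so it does not bound a disc on that side. If one of them bounds a disc or a collar on the side of $R$, the claim follows.

Otherwise each of them cuts off a collar on the side away from $R$. Then all the arcs lie in disjoint collars. This is impossible, since there is at least one arc and it joins two different boundary components.
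\end{proof}

\begin{prop}\label{extend}
If $x\in H^*(\G';\Q)$ comes from $H^*_c(M_{g,r};\Q)$, then its pull--back to $H^*(\G;\Q)$ lies in the image of $\mu^*$.
\end{prop}

\begin{proof}
Let $\widetilde X^e\subset\widetilde X$ be the subcomplex of the arc systems which are disjoint from some essential curve. For a cell $\a$ of $\widetilde X^e$, the essential boundary curves of its regions form a simplex of $\Curves$. This simplex is non--empty by Lemma \ref{regions}.

For a chain of faces $\a_0\subset\dots\subset\a_p$, all these curves can be realized disjointly, by taking nested neighborhoods of the arc systems. Sending barycenters to barycenters and extending linearly thus defines an equivariant map $\widetilde X^e\to\Curves$.

Put $Z=\widetilde X/\Z^r$ and $Z^e=\widetilde X^e/\Z^r$. These are $\G'$--complexes, with quotients $X=X_g(n,m)$ and a subcomplex $X^e\subset X$. The map above descends to $Z^e\to\Curves$. By \eqref{int}, the image of $x$ in $H^*_{\G'}(Z;\Q)$ restricts to zero on $Z^e$. It therefore lifts to $H^*_{\G'}(Z,Z^e;\Q)$.

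By Lemma \ref{regions}, the regions of a cell outside $\widetilde X^e$ are discs and boundary parallel annuli. The stabilizer of such a cell is generated by the twists in these annuli, so it lies in $\Z^r$. Hence $\G'$ acts freely on the cells of $Z$ outside $Z^e$, and
$$H^*_{\G'}(Z,Z^e;\Q)=H^*(X,X^e;\Q).$$
Consequently the image of $x$ in $H^*_{\G'}(Z;\Q)$ is pulled back from $H^*(X;\Q)$. Pulling back further along $E\G\to\widetilde X\to Z$ gives the claim.
\end{proof}

\subsection{Holomorphic forms}
We regard $\Mbar_{g,r}$ as a smooth proper stack of dimension $d=3g-3+r$. The next two lemmas are standard consequences of Hodge theory and of the formula for the canonical class.

\begin{lem}\label{hodge}
The classes in $H^{d,0}(\Mbar_{g,r})$ come from $H^d_c(M_{g,r};\mathbb C)$, and $H^{d,0}(\Mbar_{g,r})$ injects into $H^d(\Mfr;\mathbb C)$.
\end{lem}

\begin{proof}
We use two facts from \cite{De}. First, the cohomology of a variety of dimension less than $d$ has no Hodge components of type $(d,q)$. So the classes in $H^{d,0}$ restrict to zero on the boundary divisor, which gives the first claim.

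Secondly, holomorphic forms on a smooth proper variety inject into the cohomology of any dense Zariski open subset, and the same holds for the stacks at hand. Let $L_i$ be the cotangent lines at the marked points. Then $\Mfr$ is a dense open substack of the fiber product of the bundles $\mathbb P(L_i\oplus\mathcal O)$ over $\Mbar_{g,r}$. A non--zero form pulls back to a non--zero form on this fiber product, which gives the second claim.
\end{proof}

\begin{lem}\label{forms}
For each $g\geq1$ there are infinitely many $r$ with $H^{d,0}(\Mbar_{g,r})\neq0$.
\end{lem}

\begin{proof}
For $g=1$ this space is isomorphic to the space of cusp forms of weight $r+1$ for $SL_2(\Z)$; see \cite{FP}. It is non--zero for $r=11$ and for odd $r\geq15$.

Let $g\geq2$, and let $\pi:\Mbar_{g,r}\to\Mbar_g$ and $\pi_i:\Mbar_{g,r}\to\Mbar_{g,1}$ be the forgetful maps. Write $\delta$ for the total boundary class. Write $\delta_{0,S}$, $|S|\geq2$, for the divisor on which the points in $S$ lie on a rational tail. By \cite{ACG},
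$$K=13\lambda+\sum_i\psi_i-2\delta,\qquad\psi_i=\pi_i^*\psi+\sum_{S\ni i}\delta_{0,S},\qquad\delta=\pi^*\delta+\sum_S\delta_{0,S}.$$
Take $r=g\ell$ and divide the marked points into $\ell$ sets $I$ of size $g$. Then
$$K=\pi^*\big((13+\ell)\lambda-2\delta\big)+\sum_I\Big(\sum_{i\in I}\pi_i^*\psi-\lambda\Big)+\sum_S(|S|-2)\,\delta_{0,S}.$$

The last sum is effective. Each term of the middle sum has a section, namely the determinant of the evaluation of Abelian differentials at the points in $I$. This section is non--zero because $g$ general points impose independent conditions on the differentials.

Finally, $\lambda$ is big on $\Mbar_g$, as it is the pull--back of an ample class under the generically finite Torelli map to the Satake compactification. By Kodaira's lemma, $(13+\ell)\lambda-2\delta$ has a non--zero section for infinitely many $\ell$. For these $\ell$ the product of the sections is a non--zero section of $K$.
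\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
The first assertion is Proposition \ref{extend}. Together with Lemma \ref{hodge} it shows that the image of $\mu^*$ in $H^d(\Mfr;\mathbb C)$ contains a copy of $H^{d,0}(\Mbar_{g,r})$. This gives the bound on the rank of $\mu_*$, which does not depend on the decomposition $r=n+m$. The last assertion now follows from Lemma \ref{forms}. \qed

\end{document}
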